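\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dec}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Short Proofs for Adjacency Sketches in Adversarial Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adjacency sketch gives the vertices of a graph short random labels, from
which a decoder that sees only two labels decides whether their owners are
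neighbors. Naor and Pekel studied sketches that withstand an adversary who
inspects labels of its choice and then names two unseen vertices on which the
decoder should fail. Their main result is that for maximum degree $d$ and
probability of forgery $\varepsilon$ about $2d\log(1/\varepsilon)$ bits suffice,
and that $\Omega(d)$ bits are needed for every fixed graph with many well
separated vertices of degree $d$.

We give short, self-contained proofs of both bounds. In the construction, every
vertex draws a random field element, and the two ends of an edge hold additive
shares of the product of their elements. The attack pairs one vertex with a
neighbor of another vertex that looks the same, and is analyzed by the chain rule
for mutual information. The simpler proofs also give better bounds: the optimal
label size is $(d+1)\log(1/\varepsilon)+O(d)$.
\end{abstract}

\section{Introduction}

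We consider representations of a graph by labels attached to its vertices, where
adjacency is read from a pair of labels with no access to the graph itself.
Deterministic representations of this kind were studied by Kannan, Naor and
Rudich~\cite{KNR92}. If the labels are random and the decoder may occasionally
err, their length can often be made independent of the size of the graph; see
Fraigniaud and Korman~\cite{FK09} for trees and Harms, Wild and
Zamaraev~\cite{HWZ22} for many other families.

The guarantee in these works concerns a pair of vertices fixed before the labels
are drawn. Naor and Pekel~\cite{NP23} let an adversary pick the pair after
examining the labels of other vertices, and found that the label size is then
governed by the degree. They constructed a scheme with labels of about
$2d\log(1/\varepsilon)$ bits for graphs of maximum degree $d$, and proved that
$\Omega(d)$ bits are necessary even for a single known graph, such as a large
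$d$-ary tree.

Their construction splits the graph into induced matchings, labels each matching
by a projective plane, and compresses the result with the retrieval data
structure of Dietzfelbinger and Pagh~\cite{DP08}, for which an additional
min-entropy property has to be proved. Their lower bound adapts the algorithm of
Naor and Rothblum~\cite{NR06} for learning adaptively changing distributions, and
combines it with a stopping time estimate and a packing bound for distributions.
We know of no other proof of either result.

Our contribution is a direct proof of each. The first uses only Gaussian
elimination, and the second only the chain rule and Jensen's inequality. The
complete proofs are in Sections~\ref{sec:upper}, \ref{sec:strategy}
and~\ref{sec:analysis}; the remaining sections contain extensions.

\subsection{Definitions and Notations}

Logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. Graphs are finite, simple
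and undirected, and $N(v)$ is the set of neighbors of $v$. We write $H(X)$ for
Shannon entropy and $I(X;Y\mid V)$ for conditional mutual information. With
$Y_{<i}=(Y_1,\ldots,Y_{i-1})$, the chain rule (see~\cite{CT06}) states that
\begin{equation}\label{eq:chain}
\sum_{i=1}^{d} I(X;Y_i\mid Y_{<i}) = I(X;Y_1,\ldots,Y_d)\le H(X).
\end{equation}

A \emph{scheme} of size $s$ for a family of graphs has a randomized encoder,
which turns a graph $G$ of the family into a labeling
$\ell\colon V(G)\to\{0,1\}^s$, and a deterministic decoder $\dec$, which accepts
or rejects a pair of labels. Except in Section~\ref{sec:two-sided}, the error is
one-sided: $\dec$ always accepts the labels of the two ends of an edge.

\begin{definition}[Forgery~\cite{NP23}]\label{def:game}
An adversary, who may be randomized and computationally unbounded, picks a graph
$G$ from the family, and the encoder labels it. The adversary then queries
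vertices one after another, learning the label of each. Finally it names two
distinct vertices that it has not queried, its \emph{candidates}. It wins if the
decoder gives the wrong answer on their labels. The \emph{probability of forgery}
of the scheme is the best winning probability of an adversary.
\end{definition}

\subsection{Our Results}

\paragraph{Upper Bound:}
The first theorem contains the construction of Naor and
Pekel~\cite[Theorem~3.9]{NP23}, including its efficiency.

\begin{theorem}\label{thm:upper}
For every $d\ge 1$ and $\varepsilon\in(0,1)$, the graphs of maximum degree at
most $d$ have a scheme with probability of forgery at most $\varepsilon$ and size
\[
(d+1)\ceil{\log(2/\varepsilon)}+2d+2\ceil{\log d}
\;\le\;(d+1)\log(1/\varepsilon)+6d .
\]
The encoder and the decoder run in time polynomial in the length of their input,
$d$ and $\log(1/\varepsilon)$.
\end{theorem}

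For all $d$ and $\varepsilon$ this size is at most
$2d\log(4/\varepsilon)+2\log d+4$, so it also meets the explicit bound
$2d\log(4/\varepsilon)+O(\log d)$ of~\cite{NP23}.

Two ingredients come from earlier work. On a single edge our test is point--line
incidence, which Naor and Pekel adapted from the authentication code of Gilbert,
MacWilliams and Sloane~\cite{GMS74}. Storing values as the solution of a linear
system is the idea behind the retrieval structure of~\cite{DP08}, and the use of
linearly independent public vectors recalls Blom's key distribution
scheme~\cite{Blom84}. The new step is to let all the edges at a vertex use the
\emph{same} secret field element. Once the rest of the graph is exposed, a label
is an affine function of this one element, and a forgery becomes a single
equation in two unknowns.

\paragraph{Lower Bound:}
Say that a graph has \emph{$n$ centers of degree $d$} if it has $n$ vertices,
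each of degree at least $d\ge1$, whose pairwise distances are at least $3$.

\begin{theorem}\label{thm:lower}
Let $G$ have $n$ centers of degree $d$. Every scheme of size $s$ for $G$, even one
designed for $G$ alone, has probability of forgery at least
\[
2^{-s/d}-\frac{2^{s(d-1)}}{n}.
\]
\end{theorem}

\begin{corollary}\label{cor:lower}
Let $\alpha\in(0,1)$ and $s<\alpha d$. If $G$ has
$n\ge\frac{4}{\alpha}\,2^{s^2/\alpha}$ centers of degree $d$, then every scheme
of size $s$ for $G$ has probability of forgery at least $1-\alpha$. In
particular, $n\ge \frac4\alpha\, 2^{\alpha d^2}$ suffices for all $s<\alpha d$.
\end{corollary}

This is the lower bound of~\cite[Theorem~4.1]{NP23}, with $\alpha d$ in place of
$\alpha^4d/34560$. It also contains their later reduction of the number of
centers from doubly exponential in $s$ to $2^{O(s^2)}$, for which they used a
further technique, due to Babai and Kimmel~\cite{BK97}.

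From~\cite{NP23} we keep the shape of the forgery, which is one center together
with the next neighbor of another, and the idea of charging each query to the
entropy of the center's label. The inequality we use for this is classical in
authentication theory. It is the impersonation bound of Simmons~\cite{Simmons84},
whose combination with the chain rule for a sequence of messages is found in the
work of Walker~\cite{Walker90}, Rosenbaum~\cite{Rosenbaum93} and
Maurer~\cite{Maurer96}; we include its short proof. Our observation is that it
applies to a \emph{fixed} labeling, if the adversary itself chooses a center at
random. The adversary then has no distribution to learn, and no stopping rule is
needed.

\subsection{A Discussion of the Hypothesis}

The lower bound of~\cite{NP23} is worded for non-adjacent vertices of degree at
least $d$, but its proof starts from vertices at pairwise distance at least $3$,
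exactly as ours does. Some such condition is necessary, since the complete
bipartite graph $K_{d,n}$ has one-bit labels with no errors. For bounded degree
the difference only affects the value of $n$: if the maximum degree is $\Delta$,
then among any $(\Delta^2+1)n$ vertices a greedy choice finds $n$ at pairwise
distance at least $3$.

\section{Labels of Size \texorpdfstring{$O(d)$}{O(d)} by Sharing Products}
\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. Let $G$ have maximum degree at
most $d$, and put
\[
m=\ceil{\log(2/\varepsilon)},\qquad q=2^m,\qquad k=d+\ceil{\log d}.
\]
We work in the field $\F_q$, which contains $\F_2$ and can be constructed in time
polynomial in $m$~\cite{Shoup90}. For $B,c\in\F_q^k$ let
$\ip{B}{c}=\sum_i B[i]\,c[i]$.

\subsection{The Scheme}

Each vertex will store one field element for each neighbor. To address these
elements we first give the vertices short names, which need not be secret.

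\begin{lemma}\label{lem:names}
One can find in polynomial time vectors $c_v\in\F_2^k$, $v\in V(G)$, such that
for every vertex $u$ the vectors $(c_v)_{v\in N(u)}$ are linearly independent.
\end{lemma}

\begin{proof}
Name the vertices one at a time. For each $u\in N(v)$, the name $c_v$ has to
avoid the span of the at most $d-1$ names already given in $N(u)$. The sizes of
these spans sum to at most $d\,2^{d-1}<2^k$, so a suitable name exists. To find
one, fix its $k$ bits in turn, each time so as to at least halve the sum, over
the spans, of the number of their vectors that agree with the bits fixed so far.
These numbers are computed by Gaussian elimination, and at the end their sum is
below $1$.
\end{proof}

For each $u$, the matrix with rows $(c_v)_{v\in N(u)}$ has full row rank. Fix a
set $S_u\subseteq[k]$ of $\deg(u)$ columns on which it is invertible over $\F_2$,
and hence over $\F_q$. The vectors $c_u$ and the sets $S_u$ depend only on $G$.

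\paragraph{Encoding:}
\begin{enumerate}
\item For each vertex $u$, choose $a_u\in\F_q$ uniformly and independently.
\item Independently for each edge $uv$, choose a uniformly random pair of
\emph{shares} $r_{uv},r_{vu}\in\F_q$ with $r_{uv}+r_{vu}=a_ua_v$.
\item For each vertex $u$, let $B_u\in\F_q^k$ be the unique vector that vanishes
outside $S_u$ and satisfies $\ip{B_u}{c_v}=r_{uv}$ for all $v\in N(u)$. Note that
$B_u$ is a linear function of $(r_{uv})_{v\in N(u)}$.
\end{enumerate}
The label of $u$ is $\ell(u)=(c_u,a_u,B_u)$.

\paragraph{Decoding:}
Accept $\ell(u),\ell(v)$ if and only if
\begin{equation}\label{eq:test}
\ip{B_u}{c_v}+\ip{B_v}{c_u}=a_ua_v .
\end{equation}

\subsection{Analysis of the Scheme}

\begin{claim}\label{clm:pair}
Let $x\neq y$ be non-adjacent. Conditioned on the labels of all other vertices,
the decoder accepts $\ell(x),\ell(y)$ with probability at most $2/q$.
\end{claim}

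\begin{proof}
Let $R$ consist of the values $a_u$ and $(r_{uv})_{v\in N(u)}$ for all
$u\notin\{x,y\}$. It determines all the other labels, so it is enough to
condition on $R$. From each edge at $x$ or $y$ it contains just one share, and a
single share is uniform whatever the product is. Hence $R$ is independent of
$(a_x,a_y)$.

Fix $R$, so that $(a_x,a_y)$ is uniform on $\F_q^2$. For every $z\in N(x)$ we
have $z\notin\{x,y\}$, so $r_{xz}=a_xa_z-r_{zx}$ is an affine function of $a_x$.
Therefore $B_x$ is an affine function of $a_x$, and likewise $B_y$ of $a_y$. The
test~\eqref{eq:test} for $x,y$ thus reads
\[
\lambda a_x+\mu a_y+\nu=a_xa_y
\]
for some constants $\lambda,\mu,\nu$. The event $a_y=\lambda$ has probability
$1/q$, and for any other value of $a_y$ exactly one $a_x$ solves the equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
On an edge $uv$ the left side of~\eqref{eq:test} is $r_{uv}+r_{vu}$, so edges are
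always accepted. We write $B_u$ as the $k$-bit indicator of $S_u$ followed by at
most $d$ field elements, so a label fits in $(d+1)m+2k$ bits. The inequality in
the theorem follows from $m\le\log(1/\varepsilon)+2$ and $k\le 2d-1$. All the
computations are linear algebra and take polynomial time.

Fix the coins of an adversary. Suppose that on some labeling its candidates are
$x,y$. It queried neither of them, so it acts identically on every labeling that
agrees with this one outside $\{x,y\}$. Thus the event that the candidates are
$x,y$ is determined by the other labels. Given this event, the adversary loses if
$xy$ is an edge, and otherwise wins with probability at most
$2/q\le\varepsilon$, by Claim~\ref{clm:pair}. Averaging over the candidates and
the coins completes the proof.\footnote{Equal candidates would not help: in
characteristic $2$ the test for $x,x$ reads $a_x^2=0$, and $a_x$ is independent
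of the other labels.}
\end{proof}

\section{Size Lower Bound by Resampling a Neighbor}\label{sec:lower}

Let $x_1,\ldots,x_n$ be the centers of $G$, and fix $d$ neighbors
$y_{j,1},\ldots,y_{j,d}$ of each $x_j$. By the distance condition all these
vertices are distinct, and $x_j$ is not adjacent to $y_{j',i}$ when $j\ne j'$.

We give one adversary that succeeds against \emph{every} labeling $\ell$ under
which all edges are accepted. So fix such an $\ell$. From now on the only
randomness is that of the adversary.

\subsection{The Adversarial Strategy}\label{sec:strategy}

\paragraph{Query Phase:}
Choose $i\in[d]$ uniformly, and query the first $i-1$ neighbors of every center.
Call $\bigl(\ell(y_{j,1}),\ldots,\ell(y_{j,i-1})\bigr)$ the \emph{view} of $j$.

\paragraph{Decision Phase:}
Choose $J\in[n]$ uniformly, and then choose $K$ uniformly among the indices that
have the same view as $J$, including $J$ itself. The candidates are $x_J$ and
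$y_{K,i}$.

\medskip
Neither candidate has been queried, and they are non-adjacent unless $K=J$.

\subsection{Analysis of the Strategy}\label{sec:analysis}

We use the following form of Simmons' bound.

\begin{lemma}\label{lem:resample}
Let $V,X,Y$ be random variables with finitely many values, and let $A$ be a set
such that $(X,Y)\in A$ always. Given $V$, draw $Y'$ from the conditional
distribution of $Y$, independently of $X$. Then
$\Prob[(X,Y')\in A]\ge 2^{-I(X;Y\mid V)}$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the distributions of $(V,X,Y)$ and $(V,X,Y')$. By definition,
$I(X;Y\mid V)=\E_P[\log(P/Q)]$. By Jensen's inequality,
\[
\Prob[(X,Y')\in A]\;\ge\; Q(\operatorname{supp}P)\;=\;\E_P[Q/P]
\;\ge\;2^{\E_P[\log(Q/P)]}\;=\;2^{-I(X;Y\mid V)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $X=\ell(x_J)$, and for $i\in[d]$ let $Y_i=\ell(y_{J,i})$ and
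$I_i=I(X;Y_i\mid Y_{<i})$. Since $X$ has $s$ bits, \eqref{eq:chain} gives
$\sum_i I_i\le s$.

Condition on the choice of $i$. The view of $J$ is $Y_{<i}$. Given this view, $J$
and $K$ are independent and identically distributed, so $Y'=\ell(y_{K,i})$ has
the conditional distribution of $Y_i$ and is independent of $X$. The decoder
always accepts $(X,Y_i)$, so by Lemma~\ref{lem:resample} it accepts the labels
$(X,Y')$ of the candidates with probability at least $2^{-I_i}$.

An accepted pair wins unless $K=J$. A view shared by $t$ indices contributes
$\frac tn\cdot\frac1t=\frac1n$ to $\Prob[K=J]$, and there are at most
$2^{s(d-1)}$ views. Averaging over $i$ and using convexity, the adversary wins
with probability at least
\[
\frac1d\sum_{i=1}^d 2^{-I_i}-\frac{2^{s(d-1)}}{n}
\;\ge\;2^{-s/d}-\frac{2^{s(d-1)}}{n}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Apply Theorem~\ref{thm:lower} with $d'=\floor{s/\alpha}+1\le d$ in place of $d$.
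We have $2^{-s/d'}\ge2^{-\alpha}\ge1-\alpha\ln2$ and
$2^{s(d'-1)}/n\le\alpha/4$, and $\ln2+\frac14<1$.
\end{proof}

\subsection{The Exact Coefficient}\label{sec:exact}

Theorem~\ref{thm:lower} shows that large graphs need $d\log(1/\varepsilon)$ bits.
One more option for the adversary, guessing the label of the center itself,
raises the coefficient to the $d+1$ of Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:exact}
If $G$ has $n$ centers of degree $d$, then every scheme of size $s$ for $G$ has
probability of forgery at least $2^{-s/(d+1)}-(2^s+2^{sd})/n$. Hence, when $n$ is
large in terms of $d$ and $\varepsilon$, probability of forgery at most
$\varepsilon$ requires $s\ge(d+1)\log(1/\varepsilon)$.
\end{theorem}

\begin{proof}
We may assume $n>2^s$. The adversary chooses $J\in[n]$ uniformly and queries all
centers except $x_J$. For each label it sees, it sets aside the first index
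$j\neq J$ whose center has that label, as the \emph{spare} for that label. It
chooses $i\in[d+1]$ uniformly, and then obtains the views and chooses $K$ as
before, using only the indices that are not spares. If $K=J$ it gives up.
Otherwise, for $i\le d$ the candidates are $x_J$ and $y_{K,i}$. For $i=d+1$ they
are $x_J$ and $y_{j,1}$, where $j$ is the spare for $\ell(x_K)$. In both cases
they are unqueried and non-adjacent. In the second case they are accepted
whenever $\ell(x_K)=\ell(x_J)$.

Let $F$ be the set of positions at which a label appears for the first time in
$\ell(x_1),\ldots,\ell(x_n)$, and let $n'=n-|F|\ge n-2^s$. Condition on
$J\notin F$, which has probability $n'/n$. Then the set of spares is exactly $F$,
and $J$ is uniform on the other $n'$ indices. Repeat the proof of
Theorem~\ref{thm:lower} on these indices with the additional variable
$Y_{d+1}=X$. For $i=d+1$, apply Lemma~\ref{lem:resample} with $Y'=\ell(x_K)$ and
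with equality as the relation $A$. We still have $\sum_{i=1}^{d+1}I_i\le s$, and
there are at most $2^{sd}$ views, so the conditional winning probability is at
least $2^{-s/(d+1)}-2^{sd}/n'$. Multiplying by $n'/n$ gives the bound.

For the last statement, each of the finitely many integers
$0\le s<(d+1)\log(1/\varepsilon)$ satisfies $2^{-s/(d+1)}>\varepsilon$, and the
subtracted term tends to $0$ as $n$ grows.
\end{proof}

\subsection{Two-Sided Error}\label{sec:two-sided}

Naor and Pekel also treat decoders that may reject edges, and show that
$\Omega(\alpha^4d)$ bits are needed to keep the probability of forgery below
$1/2-\alpha$. The next claim gives this with $\alpha^2 d$ bits, for large $n$.

\begin{claim}
If $G$ has $n$ centers of degree $d$, then every scheme of size $s$ for $G$ with
two-sided error has probability of forgery at least
$\frac12-\frac13\sqrt{s/d}-2^{s(d-1)}/n$.
\end{claim}

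\begin{proof}
Fix any labeling and run the strategy of Section~\ref{sec:strategy}, but with
probability $1/2$ output the edge $x_J,y_{J,i}$ instead. Given $i$, let $p_i$ and
$p_i'$ be the probabilities that $(X,Y_i)$ and $(X,Y')$ are accepted. The
adversary wins with probability at least
$\frac12(1-p_i)+\frac12\bigl(p_i'-\Prob[K=J]\bigr)$. Pinsker's
inequality~\cite{CT06} bounds the statistical distance between $P$ and $Q$ by
$\sqrt{\frac{\ln 2}{2}\,\E_P[\log(P/Q)]}$, so $p_i-p_i'\le\frac23\sqrt{I_i}$. By
concavity, the average of $\sqrt{I_i}$ over $i$ is at most $\sqrt{s/d}$.
\end{proof}

\section{Discussion, Conclusions and Open Problems}

By Theorems~\ref{thm:upper} and~\ref{thm:exact}, the optimal label size is
$(d+1)\log(1/\varepsilon)+O(d)$, both for the family of graphs of maximum degree
$d$ and for each member of it with enough vertices of degree $d$. Naor and Pekel
determined the coefficient of $\log(1/\varepsilon)$ for $d=1$. They left it open
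for larger $d$, and asked whether trees allow a better constant than general
graphs. As $\varepsilon\to0$, the coefficient is $d+1$ in both cases.

\paragraph{The Additive Term:}
For constant $\varepsilon$ the $O(d)$ term is comparable to the main one, so the
constant factor in this range remains open. Can the term be reduced to $o(d)$?

\paragraph{Small Graphs:}
Corollary~\ref{cor:lower} forces labels of size
$\Omega(\min\{d,\sqrt{\log n}\})$ for probability of forgery $1/3$. For the
$d$-dimensional hypercube, which has at least $2^d/(d^2+1)$ centers, it recovers
the $\Omega(\sqrt d)$ bound of~\cite{NP23}. It does not answer their question of
whether some specific graphs on $n$ vertices, of degree $d=\Theta(\log n)$, need
$\Omega(d)$ bits.

\end{document}
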